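\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\SL}{\sqrt L}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BB}{\mathcal B}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Restriction estimates and sharp spectral multipliers]
{Restriction estimates and sharp spectral multipliers: a short $L^2$ proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Ouhabaz, Sikora and Yan proved that finite speed propagation and a
restriction type condition imply a sharp H\"ormander multiplier theorem on any
doubling metric measure space. We give a short proof of their theorem in its full
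generality. The singular integral case is reduced to one $L^2$ estimate outside a
level set of the maximal function. No $L^p$ square function estimate and no earlier
multiplier theorem is needed. The argument also gives weak type $(p,p)$ at the end
of the range, and the same tools recover the endpoint estimate for Bochner-Riesz
means.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

H\"ormander's multiplier theorem \cite{Ho} shows that a function $F$ of the
Laplacian on $\RR^n$ is bounded on all the spaces $L^p$, $1<p<\infty$, if $F$ has
more than $n/2$ derivatives in $L^2$, uniformly on dyadic intervals after rescaling.
For a given $p<2$ one hopes to replace $n/2$ by $n(1/p-1/2)$. Since the work of
Fefferman and Stein on Bochner-Riesz means (see \cite{F}), the standard way to do so
has been through $L^p\to L^2$ restriction estimates.

Chen, Ouhabaz, Sikora and Yan \cite{COSY} found an abstract form of this principle.
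Let $(X,d,\mu)$ be a metric measure space in which the volumes
$V(x,r)=\mu(B(x,r))$ of open balls are positive, finite, and satisfy
\begin{equation}\label{doubling}
V(x,\lambda r)\le C\lambda^nV(x,r),\qquad x\in X,\ r>0,\ \lambda\ge1 .
\end{equation}
Let $L\ge0$ be self-adjoint on $L^2(X)$. The first hypothesis is finite speed
propagation, denoted by (FS): the operator $\cos(t\SL)$ enlarges supports by at most
$|t|$. The second is the Stein-Tomas restriction type condition
\begin{equation}\tag{${\rm ST}^q_{p,s}$}
\|F(\SL)P_{B(x,r)}\|_{p\to s}\le
CV(x,r)^{\frac1s-\frac1p}(Rr)^{n(\frac1p-\frac1s)}\|F(R\,\cdot)\|_q ,
\end{equation}
required for $x\in X$, $R>0$, $r\ge1/R$ and Borel functions $F$ supported in
$[0,R]$. Here $P_E$ is multiplication by the characteristic function $\chi_E$. Write
$\|F\|_{W^{\beta,q}}=\|(I-d^2/d\lambda^2)^{\beta/2}F\|_q$ and fix a non-zero
$\eta\in C_c^\infty(0,\infty)$. Our purpose is to give a short proof of the main
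result of \cite{COSY}, which is Theorem A there.

\begin{thmA}
Let $1\le p<s\le\infty$ and $1\le q\le\infty$. Assume \eqref{doubling}, {\rm (FS)}
and $({\rm ST}^q_{p,s})$.
\begin{itemize}
\item[(i)] If $F\in W^{\beta,q}$ is even and supported in $[-1,1]$, and
$\beta>n(1/p-1/s)$, then
$$\sup_{t>0}\|F(t\SL)\|_{p\to p}\le C\|F\|_{W^{\beta,q}}.$$
\item[(ii)] If $s=2$, $\beta>\max\{n(1/p-1/2),1/q\}$ and $p<u<p'$, then every even
bounded Borel function $F$ satisfies
$$\|F(\SL)\|_{u\to u}\le
C\Big(\sup_{t>0}\|\eta F(t\,\cdot)\|_{W^{\beta,q}}+|F(0)|\Big).$$
\end{itemize}
\end{thmA}

Our proof of (i) is a streamlined form of the one in \cite{COSY}, which goes back to
Guillarmou, Hassell and Sikora \cite{GHS}. The difficulty lies in (ii), where
infinitely many dyadic pieces of $F$ have to be added up, and this is where the
proofs differ.

In \cite{COSY}, (ii) is deduced from (i) by adapting Carbery's work \cite{Car}. That
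deduction uses Blunck's multiplier theorem \cite{Blu}, square function estimates
coming from the holomorphic functional calculus on $L^u$, two successive weak type
criteria and an interpolation of the dyadic pieces. The closest later work is by
Sikora, Yan and Yao \cite{SYY}, who also treat operators without (FS). Their
criterion for adding the pieces follows Seeger \cite{Se1}. It rests on the same
square function estimates and on the sharp maximal inequality of \cite{ACDH}.
Kunstmann and Uhl \cite{KU} obtain related theorems by interpolating Hardy spaces
adapted to $L$.

We use none of these tools. Let $\Omega$ be the set where the maximal function of
$|f|^p$ exceeds $1$. We show directly that
\begin{equation}\label{idea}
\int_{X\setminus\Omega}|F(\SL)f|^2\,d\mu\le C\int_X|f|^p\,d\mu .
\end{equation}
To this end we cut $f$ into layers according to the distance to $X\setminus\Omega$,
and we cut $F(\SL)$ into pieces of finite propagation radius. If the radius of a
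piece is less than the depth of a layer, the result is supported in $\Omega$ and
can be ignored. If it is greater, then $|f|^p$ has bounded averages on the balls of
that radius which meet the layer, and the restriction condition gives an $L^2$
bound. The pieces can therefore be added in $L^2$, where the spectral theorem
supplies the orthogonality.

Estimate \eqref{idea} shows that $F(\SL)$ is of weak type $(p,p)$, which is slightly
more than (ii) asserts. Earlier weak type results include \cite{DOS}, for $p=1$ under
Gaussian bounds, and \cite{Blu}, for $\beta>(n+1)/2$. On $\RR^n$ and on compact
manifolds finer endpoint theorems are known; see Seeger \cite{Se2}, Kim \cite{Kim}
and the references there.

The same layers give the other consequence of the restriction type condition proved
in \cite{COSY}, namely Theorem C(i) there. Let
$S_R^\delta(L)=(I-L/R^2)_+^\delta$, understood as the spectral projection onto
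$[0,R^2]$ when $\delta=0$.

\begin{thmB}
Let $1\le p<2$ and $1\le q\le\infty$. Assume \eqref{doubling}, {\rm (FS)} and
$({\rm ST}^q_{p,2})$, and put $\delta=\max\{0,n(1/p-1/2)-1/q\}$. Then the operators
$S_R^\delta(L)$, $R>0$, are uniformly of weak type $(p,p)$.
\end{thmB}

The ingredients of our argument have well-known sources. Estimating the bad part of
$f$ in $L^2$ is an idea of Fefferman \cite{F}. Christ \cite{C1,C2} and Tao \cite{T}
developed it for Bochner-Riesz means; it is used for the same purpose in
\cite[Section 5]{COSY}, and for Schr\"odinger groups in \cite{CDLSY,Fan}. The use of
a density bound on balls of the size of the propagation radius resembles the density
decompositions of \cite{HNS,Kim}. Our layers are the generations of a Whitney
decomposition, and smoothing them by a function of $L$ follows Duong and McIntosh
\cite{DM}. What we add is the arrangement in Section \ref{s4}, in which the $L^2$
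method alone handles all the dyadic pieces of a H\"ormander multiplier.

Section \ref{s2} contains the basic estimate. Theorem A is proved in Sections
\ref{s3} and \ref{s4}, and Theorem B in Section \ref{s5}. We do not treat the
variants under spectral cluster conditions or the applications given in \cite{COSY}.

\section{The restriction type condition}\label{s2}

From now on we assume \eqref{doubling}, (FS) and $({\rm ST}^q_{p,s})$, and we set
$$\sigma=n\Big(\frac1p-\frac1s\Big)\in(0,n].$$
Constants may depend on the exponents, on the constants in these hypotheses and on
fixed auxiliary functions. By density it is enough to prove our estimates for
bounded functions $f$ with bounded support, and $f$ always denotes such a function.

Besides the spectral theorem and the Marcinkiewicz interpolation theorem, we use
three textbook facts. See \cite{CW,He} for the first two and \cite[Chapter 6]{BL}
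for background on the third.
\begin{itemize}
\item[(F1)] If $\{x_i\}$ is a maximal $r$-separated subset of $X$, then it is
countable, the balls $B(x_i,r)$ cover $X$, and no point lies in more than $C$ of the
balls $B(x_i,3r)$.
\item[(F2)] For $h\in L^1(X)$, the union $\Omega$ of all balls $B$ with
$\int_B|h|\,d\mu>\mu(B)$ satisfies $\mu(\Omega)\le C\|h\|_1$, and $|h|\le1$ a.e.\
outside $\Omega$.
\item[(F3)] Reflection, a fixed dilation, and multiplication by a fixed function in
$C_c^\infty$ are bounded on $W^{\beta,q}(\RR)$. This space embeds in the Besov space
$B^\beta_{q,\infty}$. If $\beta>1/q$, its elements are (and are always taken to be)
continuous, and $\|F\|_\infty\le C\|F\|_{W^{\beta,q}}$.
\end{itemize}

\subsection{Finite speed propagation}
A bounded operator $T$ on $L^2(X)$ has \emph{radius at most $r$} if $Th$ vanishes
a.e.\ outside $\{x:d(x,E)\le r\}$ whenever $h$ vanishes outside $E$. Radii add under
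composition. Property (FS) says that $\cos(t\SL)$ has radius at most $|t|$. In
\cite{COSY} it is formulated for continuous functions supported in two balls. The
present form follows from that one by density and by covering with countably many
small balls.

For a function $H$ on $\RR$ put
$$\|H\|_*=\|(1+|\lambda|)^{n+2}H(\lambda)\|_q .$$
For $\rho\ge1$, let $\BB_\rho$ be the class of even continuous functions $H$ with
$\|H\|_*<\infty$ and $\supp\widehat H\subset[-\rho,\rho]$. Such functions are
integrable by H\"older's inequality, so
$H(t\SL)=\frac1{2\pi}\int_{-\rho}^{\rho}\widehat H(\tau)\cos(\tau t\SL)\,d\tau$.
Hence, as in \cite{CGT},
\begin{equation}\label{radius}
H(t\SL)\ \text{has radius at most }\rho t\quad\text{for }H\in\BB_\rho,\ t>0.
\end{equation}

\subsection{The basic estimate}
Write
$$[f]_r=\sup_{x\in X}\Big(\frac1{V(x,r)}\int_{B(x,r)}|f|^p\,d\mu\Big)^{1/p}.$$
The next estimate will be used with $u=p$ in Section \ref{s3}, and with $u=s=2$
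afterwards. The case $u=p$ is the localization argument of \cite{GHS,COSY}.

\begin{proposition}\label{basic}
Let $H\in\BB_\rho$, $t>0$, $p\le u\le s$ and $u<\infty$. Then
$$\|H(t\SL)f\|_u\le C\rho^\sigma\|H\|_*\,[f]_{\rho t}^{1-p/u}\,\|f\|_p^{p/u}.$$
\end{proposition}

\begin{proof}
Put $r=\rho t$, $I_0=[0,1]$ and $I_\nu=(2^{\nu-1},2^\nu]$ for $\nu\ge1$. Apply
$({\rm ST}^q_{p,s})$ to $(H\chi_{I_\nu})(t\,\cdot)$ with $R=2^\nu/t$ and sum over
$\nu$. Since $\sigma\le n$, we get
\begin{equation}\label{local}
\begin{split}
\|H(t\SL)P_{B(x,r)}\|_{p\to s}
&\le CV(x,r)^{\frac1s-\frac1p}\sum_{\nu\ge0}(2^\nu\rho)^\sigma\|H\chi_{I_\nu}\|_q\\
&\le CV(x,r)^{\frac1s-\frac1p}\rho^\sigma\|H\|_* .
\end{split}
\end{equation}
This step uses only that $\|H\|_*$ is finite and that $\rho\ge1$.

Take the points $x_i$ from (F1) and write $f=\sum_ih_i$, where the $h_i$ are the
restrictions of $f$ to disjoint subsets of the balls $B(x_i,r)$. By \eqref{radius},
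$H(t\SL)h_i$ vanishes outside $B(x_i,3r)$. H\"older's inequality on this ball,
\eqref{doubling} and \eqref{local} give
$$\|H(t\SL)h_i\|_u\le C\rho^\sigma\|H\|_*V(x_i,r)^{\frac1u-\frac1p}\|h_i\|_p
\le C\rho^\sigma\|H\|_*[f]_r^{1-p/u}\|h_i\|_p^{p/u}.$$
By bounded overlap, $\|H(t\SL)f\|_u^u\le C\sum_i\|H(t\SL)h_i\|_u^u$. As
$\sum_i\|h_i\|_p^p=\|f\|_p^p$, the result follows.
\end{proof}

\section{Spectral multipliers - the compactly supported case}\label{s3}

This section proves assertion (i) of Theorem A.

\begin{theorem}\label{compact}
If $\beta>\sigma$ and $F\in W^{\beta,q}$ is even and supported in $[-1,1]$, then
$\|F(t\SL)\|_{p\to p}\le C\|F\|_{W^{\beta,q}}$ for all $t>0$.
\end{theorem}

When $\beta\le1/q$ the function $F$ may be unbounded. In that case $F(t\SL)f\in L^s$
is defined through $({\rm ST}^q_{p,s})$, by continuity with respect to $F\in L^q$;
compare \cite[Remark 3.4]{COSY}.

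Fix an even Schwartz function $\phi$ with $\supp\widehat\phi\subset[-1,1]$ and
$\widehat\phi=1$ on $[-1/2,1/2]$. Put $\phi_\ell=2^\ell\phi(2^\ell\cdot)$ and
$$F^{(0)}=F*\phi_0,\qquad F^{(\ell)}=F*(\phi_\ell-\phi_{\ell-1})\quad(\ell\ge1).$$

\begin{lemma}\label{pieces}
For $F$ as in Theorem \ref{compact} we have
$$F^{(\ell)}\in\BB_{2^\ell},\qquad
\|F^{(\ell)}\|_*\le C2^{-\ell\beta}\|F\|_{W^{\beta,q}}.$$
The series $\sum_{\ell\ge0}F^{(\ell)}$ converges to $F$ in the norm $\|\cdot\|_*$,
and uniformly if $F$ is continuous.
\end{lemma}

\begin{proof}
The embedding in $B^\beta_{q,\infty}$ says that
$\|F^{(\ell)}\|_q\le C2^{-\ell\beta}\|F\|_{W^{\beta,q}}$, which takes care of
$|\lambda|\le2$. For $|\lambda|>2$, the support condition on $F$ gives
$|F^{(\ell)}(\lambda)|\le C_M2^\ell(2^\ell|\lambda|)^{-M}\|F\|_1$ for every $M$. This
proves the bound. The remaining claims follow because
$\supp\widehat{\phi_\ell}\subset[-2^\ell,2^\ell]$ and the partial sums of the series
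are $F*\phi_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
Apply \eqref{local} to $F-F*\phi_\ell$ and to a fixed large ball containing the
support of $f$. This shows that $F(t\SL)f=\sum_\ell F^{(\ell)}(t\SL)f$ in $L^s$.
Proposition \ref{basic} with $u=p$ and Lemma \ref{pieces} now give
\[
\|F(t\SL)f\|_p\le C\sum_{\ell\ge0}2^{-\ell(\beta-\sigma)}\|F\|_{W^{\beta,q}}\|f\|_p
\le C\|F\|_{W^{\beta,q}}\|f\|_p.\qedhere
\]
\end{proof}

\section{Spectral multipliers - the singular integral case}\label{s4}

\subsection{Statement}
In the rest of the paper $s=2$, so that $1\le p<2$ and $\sigma=n(1/p-1/2)$.

\begin{theorem}\label{general}
Let $\beta>\max\{\sigma,1/q\}$, and let $F$ be an even Borel function with
$$\sup_{t>0}\|\eta F(t\,\cdot)\|_{W^{\beta,q}}+|F(0)|\le1 .$$
Then $\mu\{|F(\SL)f|>\alpha\}\le C\alpha^{-p}\|f\|_p^p$ for all $\alpha>0$.
\end{theorem}

By (F3) we have $|F|\le C$, so $\|F(\SL)\|_{2\to2}\le C$. Thus Theorem \ref{general}
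and Marcinkiewicz interpolation give assertion (ii) of Theorem A for $p<u\le2$. The
range $2<u<p'$ follows by duality, since $F(\SL)^*=\overline F(\SL)$.

\subsection{Layers}\label{layers}
Given $f\neq0$, let $\Omega$ be the open set which (F2) associates with $h=|f|^p$.
For a linear operator $T$, Chebyshev's inequality gives
$$\mu\{|Tf|>1\}\le\mu(\Omega)+\|Tf\|_{L^2(X\setminus\Omega)}^2
\le C\|f\|_p^p+\|Tf\|_{L^2(X\setminus\Omega)}^2 .$$
By homogeneity, $T$ is therefore of weak type $(p,p)$ as soon as
\begin{equation}\label{goal}
\|Tf\|_{L^2(X\setminus\Omega)}\le C\|f\|_p^{p/2}
\end{equation}
for all $f$. In proving \eqref{goal} we may suppose that $\Omega\ne X$. For
$k\in\ZZ$ put
$$D(x)=d(x,X\setminus\Omega),\qquad g_k=f\chi_{\{D\le2^{k+2}\}},\qquad
f_k=f\chi_{\{2^{k+2}<D\le2^{k+3}\}}.$$
Since $D$ is bounded on the support of $f$, we have $f_k=0$ for large $k$. So for
each $k_0$ we have finite sums
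\begin{equation}\label{split}
f=g_{k_0}+\sum_{k\ge k_0}f_k,\qquad \sum_{k\ge k_0}\|f_k\|_p^p\le\|f\|_p^p .
\end{equation}

\begin{lemma}\label{tools}
Let $k$ range over a finite set of integers.
\begin{itemize}
\item[(a)] If each $T_k$ has radius at most $3\cdot2^k$, then the functions $T_kf_k$
vanish outside $\Omega$, and $\|\sum_kT_kf_k\|_2^2\le4\sum_k\|T_kf_k\|_2^2$.
\item[(b)] If $H\in\BB_\rho$ and $\rho t\ge2^k$, then
$\|H(t\SL)f_k\|_2\le C\rho^\sigma\|H\|_*\|f_k\|_p^{p/2}$. The same holds with $g_k$
in place of $f_k$.
\item[(c)] If $v_k\in L^2(X)$ and the Borel functions $\theta_k$ satisfy
$\sum_k|\theta_k|^2\le K^2$ on $[0,\infty)$, then
$\|\sum_k\theta_k(\SL)v_k\|_2^2\le K^2\sum_k\|v_k\|_2^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) As $D$ is $1$-Lipschitz, $T_kf_k$ vanishes outside $\{2^k\le D<2^{k+4}\}$. These
sets lie in $\Omega$, and a point belongs to at most four of them.

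(b) Let $r=\rho t\ge2^k$. Both $f_k$ and $g_k$ vanish outside $\{D\le8r\}$. If
$B(x,r)$ meets this set, then $D(x)<9r$, so $B(x,9r)$ is not contained in $\Omega$.
By the definition of $\Omega$,
$$\int_{B(x,r)}|f|^p\,d\mu\le V(x,9r)\le CV(x,r).$$
Thus $[f_k]_r+[g_k]_r\le C$, and we apply Proposition \ref{basic} with $u=2$.

(c) By the spectral theorem, $h\mapsto(\overline{\theta_k}(\SL)h)_k$ has norm at most
$K$ from $L^2$ to $\ell^2(L^2)$. Take the adjoint.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
Fix an even Schwartz function $\Phi$ with $\widehat\Phi\ge0$,
$\supp\widehat\Phi\subset[-1,1]$ and $\Phi(0)=1$. It is an average of the functions
$\cos(\tau\lambda)$ with $|\tau|\le1$. Hence
\begin{equation}\label{Phi}
\Phi\ge1/2\ \text{ on }[-1,1],\qquad
|1-\Phi(\lambda)|\le\min\{2,\lambda^2\}\ \text{ on }\RR .
\end{equation}
Both $\Phi$ and $\omega(\lambda)=\lambda^2\Phi(\lambda)$ belong to $\BB_1$. We shall
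prove \eqref{goal} for $T=F(\SL)$.

\smallskip\noindent\emph{Step 1: the good part.}
As $k\to-\infty$, $g_k$ tends in $L^2$ to $f\chi_{X\setminus\Omega}$, which is
bounded by $1$. So we can fix $k_0$ with $\|g_{k_0}\|_2^2\le2\|f\|_p^p$. All sums in
$k$ below are the finite sums in \eqref{split}. Write $f=g+b$, where
$$g=g_{k_0}+\sum_k\Phi(2^k\SL)f_k,\qquad b=\sum_k\big(I-\Phi(2^k\SL)\big)f_k .$$
Parts (a) and (b) of Lemma \ref{tools} give $\|g\|_2^2\le C\|f\|_p^p$. Since $F$ is
bounded, it remains to estimate $F(\SL)b$ outside $\Omega$.

\smallskip\noindent\emph{Step 2: decomposition of the multiplier.}
Choose an even smooth function $\psi$ supported in $\{1/4\le|\lambda|\le1\}$ with
$\sum_{j\in\ZZ}\psi(2^j\lambda)=1$ for $\lambda\ne0$. By \eqref{Phi}, $\omega$ has no
zero on $\supp\psi$. Therefore
$$F(\lambda)=\sum_{j\in\ZZ}\omega(2^j\lambda)F_j(2^j\lambda)\quad(\lambda\ne0),
\qquad\text{where }F_j=\frac\psi\omega\,F(2^{-j}\cdot).$$
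The functions $F_j$ are even, continuous and supported in $[-1,1]$. By a partition of
unity, $\psi/\omega$ is on $(0,\infty)$ a finite sum of functions
$\zeta(\lambda)\eta(a\lambda)$ with $\zeta\in C_c^\infty(0,\infty)$ and $a>0$. So
(F3) gives $\sup_j\|F_j\|_{W^{\beta,q}}\le C$, and Lemma \ref{pieces} applies to the
$F_j$ uniformly in $j$.

When acting on $f_k$ we write $j=k+m$. This gives
\begin{equation}\label{expand}
F(\SL)b=\sum_{m\in\ZZ}\sum_{\ell\ge0}b_{m,\ell},\qquad
b_{m,\ell}=\sum_k\Theta_m(2^k\SL)\,F_{k+m}^{(\ell)}(2^{k+m}\SL)f_k,
\end{equation}
where $\Theta_m(\lambda)=(1-\Phi(\lambda))\,\omega(2^m\lambda)$. Both series converge
in $L^2$. Indeed, for each $k$ the corresponding series of multipliers converges
uniformly in the case of $\ell$, and boundedly and pointwise in the case of $m$. The
point $\lambda=0$ is included because $1-\Phi(0)=0$.

By \eqref{Phi}, $|\Theta_m(\lambda)|\le\min\{1,4^{-m}\}|\widetilde\omega(2^m\lambda)|$,
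where $\widetilde\omega(\lambda)=(2+\lambda^2)\omega(\lambda)$ is a Schwartz function
vanishing at $0$. Consequently
\begin{equation}\label{Theta}
\sup_{\lambda\ge0}\Big(\sum_k|\Theta_m(2^k\lambda)|^2\Big)^{1/2}
\le C\min\{1,4^{-m}\}.
\end{equation}

\smallskip\noindent\emph{Step 3: summation.}
Suppose that $m+\ell\le0$. The operator applied to $f_k$ in \eqref{expand} has radius
at most $2^k+2^{k+m}+2^{k+m+\ell}\le3\cdot2^k$. By Lemma \ref{tools}(a), $b_{m,\ell}$
vanishes outside $\Omega$.

Suppose that $m+\ell>0$. Then Lemma \ref{tools}(b) applies with $\rho=2^\ell$ and
$t=2^{k+m}$. Together with Lemma \ref{pieces} it yields
$$\|F_{k+m}^{(\ell)}(2^{k+m}\SL)f_k\|_2\le C2^{-\ell(\beta-\sigma)}\|f_k\|_p^{p/2}.$$
By Lemma \ref{tools}(c), \eqref{Theta} and \eqref{split},
$$\|b_{m,\ell}\|_2\le C\min\{1,4^{-m}\}\,2^{-\ell(\beta-\sigma)}\|f\|_p^{p/2}.$$
Since $\sum_{m>-\ell}\min\{1,4^{-m}\}\le\ell+1$, we conclude that
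$$\|F(\SL)b\|_{L^2(X\setminus\Omega)}
\le C\sum_{\ell\ge0}(\ell+1)2^{-\ell(\beta-\sigma)}\|f\|_p^{p/2}
\le C\|f\|_p^{p/2}.$$
This proves \eqref{goal}, and with it Theorem \ref{general} and Theorem A. \qed

\section{Bochner-Riesz means at the endpoint}\label{s5}

Let $\delta=\max\{0,\sigma-1/q\}$. Put $S(\lambda)=(1-\lambda^2)_+^\delta$, with
$S=\chi_{[-1,1]}$ if $\delta=0$. Replacing $(d,L)$ by $(Rd,L/R^2)$ preserves our
hypotheses and their constants. Theorem B therefore reduces to the case $R=1$.

\begin{theorem}\label{BR}
We have $\mu\{|S(\SL)f|>\alpha\}\le C\alpha^{-p}\|f\|_p^p$ for all $\alpha>0$.
\end{theorem}

We use a variant of Tao's decomposition of the multiplier \cite[Lemma 2.1]{T}, based
on the next lemma. Put $N=n+4$, and for $k\ge0$ and $\lambda\ge0$ write
$y_k=2^k|1-\lambda|$.

\begin{lemma}\label{approx}
The following hold uniformly in $k\ge0$ and $\lambda\ge0$.
\begin{itemize}
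\item[(a)] $|S(\lambda)-S*\phi_k(\lambda)|\le C2^{-k\delta}(1+y_k)^{-N-1}$.
\item[(b)] There are functions $w_k\in\BB_{2^k}$ such that
$$C^{-1}\le(1+y_k)^Nw_k(\lambda)\le C,\qquad
|1-w_k(\lambda)^2|\le C\min\{1,y_k\},\qquad\|w_k\|_*\le C2^{-k/q}.$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $a=|1-\lambda|$. We have $|S(\lambda+z)|\le C(a+|z|)^\delta$ for all real
$z$, which proves the claim when $y_k\le1$. Let $y_k>1$. Fix an integer
$M\ge\delta+N+1$, and let $P$ be the Taylor polynomial of degree $M-1$ of
$z\mapsto S(\lambda+z)$ at $0$. For $|z|\le a/2$ and $i\le M$, the $i$-th derivative
of this function is bounded by $Ca^{\delta-i}$. It follows that
$$|S(\lambda+z)-P(z)|\le Ca^{\delta-M}|z|^M,\qquad z\in\RR,$$
by Taylor's theorem if $|z|\le a/2$, and by estimating each term separately
otherwise. As $\widehat\phi=1$ near $0$, we have $\int P\phi_k=S(\lambda)$. So the
left side of (a) is at most $Ca^{\delta-M}2^{-kM}=C2^{-k\delta}y_k^{\delta-M}$.

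(b) The function $w=(1+|\cdot|)^{-N}*\Phi(\cdot/2)^2$ is even, Lipschitz and
comparable to $(1+|\cdot|)^{-N}$, and $\supp\widehat w\subset[-1,1]$. Set
$$w_k(\lambda)=\frac{w(2^k(\lambda-1))+w(2^k(\lambda+1))}{w(0)+w(2^{k+1})}.$$
The first property holds because $\lambda+1\ge|\lambda-1|$. The second holds because
$w_k$ is bounded, $w_k(1)=1$ and $|w_k'|\le C2^k$. The third follows from the first,
since $1+\lambda\le2(1+y_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BR}]
We verify \eqref{goal}, using \eqref{split} with $k_0=0$. Since $|S|\le2|\Phi|$,
Lemma \ref{tools}(b) gives
$$\|S(\SL)g_0\|_2\le2\|\Phi(\SL)g_0\|_2\le C\|f\|_p^{p/2}.$$
For $k\ge0$ put $v_k=2^{-k\delta}w_k(\SL)f_k$. By Lemmas \ref{tools}(b) and
\ref{approx}(b), and because $\sigma\le\delta+1/q$,
\begin{equation}\label{vk}
\sum_k\|v_k\|_2^2\le C\sum_k2^{2k(\sigma-\delta-1/q)}\|f_k\|_p^p\le C\|f\|_p^p .
\end{equation}
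When acting on $f_k$ we write
$$S=(1-w_k^2)(S*\phi_k)+(1-w_k^2)(S-S*\phi_k)+Sw_k^2 .$$

The first term gives an operator of radius at most $3\cdot2^k$. It contributes
nothing outside $\Omega$, by Lemma \ref{tools}(a).

The second term contributes $\sum_k\theta_k(\SL)v_k$, where
$\theta_k=2^{k\delta}(1-w_k^2)(S-S*\phi_k)/w_k$. Lemma \ref{approx} gives
$|\theta_k|\le Cy_k(1+y_k)^{-2}$. As $y_{k+1}=2y_k$, we have
$\sum_k|\theta_k|^2\le C$. By Lemma \ref{tools}(c) and \eqref{vk}, this contribution
has $L^2$ norm at most $C\|f\|_p^{p/2}$.

If $\delta>0$, the third term is treated in the same way, now with
$\theta_k=2^{k\delta}Sw_k$. Indeed $|\theta_k|\le Cy_k^\delta(1+y_k)^{-N}$ and
$0<\delta<N$. If $\delta=0$, we use instead the bound $|S|\le1$ and Lemma
\ref{tools}(a):
\[
\Big\|S(\SL)\sum_kw_k(\SL)^2f_k\Big\|_2^2\le4\sum_k\|w_k(\SL)v_k\|_2^2
\le C\|f\|_p^p .\qedhere
\]
\end{proof}

\end{document}
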